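\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\renewcommand\O{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title{Explicit unstable polarisations on products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ross's theorem that the square of a curve can
be slope unstable, and so can carry K\"ahler classes with no metric of
constant scalar curvature. The slope of the surface and that of the
destabilising curve are each compared with $-1$. This avoids both
Kouvidakis's theorem and any limiting argument, and gives explicit
unstable polarisations.
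\end{abstract}

\maketitle

\section{Introduction}

On a projective manifold with ample canonical divisor $K$, the
Aubin--Yau theorem provides a constant scalar curvature K\"ahler (cscK)
metric in the class $c_1(K)$. Ross \cite{Ross} discovered that other
K\"ahler classes need not contain one. His examples are surfaces
$X=C\times C$, for special curves $C$ of each genus $g\ge5$, and the
obstruction is the slope stability of Ross--Thomas \cite{RT1,RT2}.
Writing $\Delta\subset X$ for the diagonal, we reprove his results in
the following form.
\vspace{.2cm}

{\bf Theorem \ref{thm:main}. }{\it If $C$ is any smooth curve of genus
$g\ge2$, then $C\times C$ is not slope semistable with respect to the
polarisation $9K+17\Delta$. In particular this K\"ahler class contains
no cscK metric.}
\vspace{.2cm}

{\bf Theorem \ref{thm:chow}. }{\it With the same polarisation,
$C\times C$ is neither asymptotically Hilbert semistable nor
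asymptotically Chow semistable.}
\vspace{.2cm}

Ross's more precise statement concerns a simple branched cover
$\pi\colon C\to\PP^1$ of degree $d$ with $2\le d-1<\sqrt g$. It asserts
that a certain family of polarisations $L_t$ is unstable near the
boundary of the ample cone. We prove this too, with an explicit interval
of $t$ (Theorem \ref{thm:cover}).

The proof in \cite{Ross} uses the curve $Z$ residual to $\Delta$ in
$C\times_\pi C$. It locates the boundary of the ample cone by a theorem
of Kouvidakis (\cite{Kou}; \cite{Laz} Theorem 1.5.8), which depends on
the irreducibility of $Z$ and hence on the monodromy of $\pi$. Both
slopes are then computed on the boundary in terms of $g$ and $d$, and
the result follows by continuity. Shu \cite{Shu} made the corresponding
computation for $\Delta$, and so obtained instability for every curve of
genus at least two. Panov--Ross (\cite{PR} Theorem 3.2) gave the
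simplest argument known to us, which applies to exceptional divisors of
high genus on any surface. They move an ample class in the direction of
the divisor until it reaches the boundary, let the parameter $c$ in the
slope tend to zero, and then perturb back into the ample cone. To
recover the statement about $L_t$ they use the irreducibility of $Z$
(ibid.\ Example 3.6).

We take the curves $Z$ and $\Delta$ from these papers, along with the
idea of giving a negative curve small degree. The simplification comes
from scaling the polarisation so that $L=K+N$ with $N$ effective. Then
\[
L^2=K.L+N.L>K.L,
\]
and this one inequality both verifies the Nakai--Moishezon criterion and
shows that the slope of $X$ exceeds $-1$. So that slope never has to be
computed. The Riemann--Hurwitz formula shows that a negative curve of
small degree has slope at most $-1$ at the fixed value $c=1/2$. No limit
is taken, and we do not need to know whether $Z$ is irreducible.

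The proof is in Section \ref{sec:products}. Section \ref{sec:arbitrary},
which is not needed for the results above, removes the hypothesis that
the cover be simple.
\vspace{.1cm}

{\bf Notation } Varieties are complex and projective. A polarisation is
an ample $\Q$-divisor, and we identify divisors with their numerical
classes when computing. The parameters $x$ and $t$ in a polarisation are
rational. The curve $C$ is always connected, but a curve in a surface
need not be, and its components are its irreducible components.

\section{Slope stability for surfaces}\label{sec:slope}

We recall what is needed from \cite{RT1,RT2}. Let $(X,L)$ be a smooth
polarised surface with canonical divisor $K$, and let $D$ be a non-zero
effective divisor with integer coefficients. Its Seshadri constant is
\[
\epsilon(D,L)=\sup\{c\in\Q : L-cD\text{ is ample}\}.
\]
The slopes of $X$ and of $D$ are given by (\cite{RT1} Section 5)
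\begin{equation}\label{eq:slopes}
\mu(X,L)=-\frac{K.L}{L^2},\qquad
\mu_c(\O_D,L)=\frac{3\bigl(2L.D-c(K.D+D^2)\bigr)}{2c(3L.D-cD^2)}.
\end{equation}

\begin{defn}
The divisor $D$ {\bf destabilises} $(X,L)$ if $\mu_c(\O_D,L)<\mu(X,L)$
for some $0<c\le\epsilon(D,L)$.
\end{defn}

The definition extends to arbitrary subschemes, and $(X,L)$ is {\bf
slope semistable} when none of them destabilises. Only divisors will
occur here. Multiplying $L$ and $c$ by a positive rational number
divides both slopes by that number, so we are free to rescale $L$.

We shall only use $c=1/2$, for which \eqref{eq:slopes} rearranges to
\begin{equation}\label{eq:half}
\mu_{1/2}(\O_D,L)+1=\frac{(18L-K).D-2(K.D+2D^2)}{6L.D-D^2}.
\end{equation}

\subsection*{Consequences of instability}

Asymptotic Hilbert (resp.\ Chow) semistability means that the Hilbert
(resp.\ Chow) point of $X$, embedded by $|rL|$, is semistable in the
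sense of geometric invariant theory for $r\gg0$. Like the earlier
proofs, ours passes from slopes to metrics and to these notions by the
following general result.

\begin{thm}[Donaldson, Ross--Thomas]\label{thm:general}
Let $L$ be an ample line bundle on a projective manifold $X$. Suppose
that $c_1(L)$ contains a cscK metric, or that $(X,L)$ is asymptotically
Hilbert or Chow semistable. Then $(X,L)$ is slope semistable.
\end{thm}

\begin{proof}
Each hypothesis implies K-semistability, the first by \cite{Don} and the
others by \cite{RT2} Theorem 3.9. K-semistability implies slope
semistability by \cite{RT2} Theorem 4.18.
\end{proof}

\section{Unstable polarisations on products of curves}\label{sec:products}

From now on $X=C\times C$, where $C$ is a smooth curve of genus $g\ge2$.
Let $f_1,f_2$ be the classes of the fibres of the two projections and
put $f=f_1+f_2$. Then $K=(2g-2)f$ is ample, and
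\[
f^2=2,\qquad f.\Delta=2,\qquad \Delta^2=2-2g.
\]
The divisors considered in \cite{Ross}, and their ampleness threshold,
are
\[
L_t=(t+1)f-\Delta,\qquad s_C=\inf\{t: L_t\text{ is ample}\}.
\]

\begin{lem}\label{lem:ample}
Let $N\ne0$ be an effective $\Q$-divisor such that $L=K+N$ has positive
degree on each component of $N$. Then $L$ is ample and $\mu(X,L)>-1$.
\end{lem}

\begin{proof}
Any other irreducible curve $B$ has $L.B\ge K.B>0$, and
$L^2=K.L+N.L>K.L>0$. So $L$ is ample by the Nakai--Moishezon criterion,
and $K.L/L^2<1$.
\end{proof}

The next inequality is standard.

\begin{lem}\label{lem:hurwitz}
Every irreducible curve $E\subset X$ satisfies $K.E+2E^2\ge0$.
\end{lem}

\begin{proof}
This is clear for a fibre. Otherwise let $h$ be the genus of the
normalisation of $E$. Adjunction, and the Riemann--Hurwitz formula for
the two projections, give
\[
K.E+E^2\ge 2h-2\ge(2g-2)f_i.E\qquad(i=1,2).
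\]
Adding these gives $2(K.E+E^2)\ge K.E$.
\end{proof}

\begin{prop}\label{prop:key}
Let $Z\subset X$ be a smooth curve, possibly disconnected, with $Z^2<0$.
Let $a$ be the minimum of $K.E/(-Z.E)$ over the components $E$ of $Z$
with $Z.E<0$. For $x>0$ the divisor $L=K+xZ$ is ample if and only if
$x<a$, and $(X,L)$ is not slope semistable when
\[
\tfrac{17}{18}\,a\le x<a.
\]
\end{prop}

\begin{proof}
The condition $x<a$ says exactly that $L$ has positive degree on each
component of $Z$, so the first claim follows from Lemma \ref{lem:ample}.

Now take $x$ in the stated range, and let $E$ attain the minimum. The
components of $Z$ are disjoint, so $E^2=Z.E<0$. Thus $a\ge2$ by Lemma
\ref{lem:hurwitz}, and $xZ-\frac12E$ is effective. Subtracting
$\frac12E$ from $L$ raises its degree on $E$ and leaves its degree on
the other components unchanged. By Lemma \ref{lem:ample}, $L-\frac12E$
is therefore ample, so $\epsilon(E,L)\ge\frac12$.

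Put $D=E$ in \eqref{eq:half}. The denominator is positive. The numerator
is at most zero, by Lemma \ref{lem:hurwitz} and because
$L.E=(1-x/a)K.E\le\frac1{18}K.E$. Hence
\[
\mu_{1/2}(\O_E,L)\le-1<\mu(X,L).\qedhere
\]
\end{proof}

A branched cover of $\PP^1$ is called simple if each fibre contains at
most one ramification point, and every ramification point has index two.

\begin{thm}\label{thm:cover}
Let $\pi\colon C\to\PP^1$ be a simple branched cover of degree $d$, where
$1\le d-1<\sqrt g$. Then $s_C>d-1$, and $(X,L_t)$ is not slope
semistable for
\[
s_C<t\le s_C+\tfrac1{17}(s_C-d+1).
\]
\end{thm}

\begin{proof}
The divisor $C\times_\pi C=\Delta+Z$ is the pullback of the diagonal of
$\PP^1\times\PP^1$, so it has class $df$. Hence
\[
Z^2=(df-\Delta)^2=2\bigl((d-1)^2-g\bigr)<0,\qquad L_t=(t-d+1)f+Z.
\]
The fibre product is smooth at $(p,q)$ unless $\pi$ ramifies at both $p$
and $q$. In that case $p=q$, the local equation is $z^2=w^2$, and $Z$ is
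the branch $z=-w$. So $Z$ is smooth and Proposition \ref{prop:key}
applies.

If $t\le d-1$ then $L_t.Z\le Z^2<0$, so $L_t$ is not ample. If $t>d-1$
then $xL_t=K+xZ$ with $x=(2g-2)/(t-d+1)$. It follows that
$s_C-d+1=(2g-2)/a$, and the stated range of $t$ is precisely the range
$\frac{17}{18}a\le x<a$.
\end{proof}

\begin{thm}\label{thm:main}
If $C$ is any smooth curve of genus $g\ge2$, then $C\times C$ is not
slope semistable with respect to the polarisation $9K+17\Delta$. In
particular this K\"ahler class contains no cscK metric.
\end{thm}

\begin{proof}
Take $Z=\Delta$ in Proposition \ref{prop:key}. Here $a=2$, so we may
take $x=17/9$. The last statement follows from Theorem
\ref{thm:general}.
\end{proof}

\begin{thm}\label{thm:chow}
With the same polarisation, $C\times C$ is neither asymptotically
Hilbert semistable nor asymptotically Chow semistable.
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:general}.
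\end{proof}

\begin{rmk}
The slope instability in Theorem \ref{thm:main} needs only Lemma
\ref{lem:ample}. For $L=K+\frac{17}9\Delta$ the numbers $K.\Delta$,
$\Delta^2$, $L.\Delta$ are $2g-2$ times $2$, $-1$, $\frac19$
respectively. So $L$ and $L-\frac12\Delta$ are ample, both terms in the
numerator of \eqref{eq:half} vanish, and
$\mu_{1/2}(\O_\Delta,L)=-1<\mu(X,L)$.
\end{rmk}

\section{Arbitrary branched covers}\label{sec:arbitrary}

When $\pi$ is not simple the components of $Z$ may meet, and a single
component may have too small a Seshadri constant. The remedy is to
enlarge it.

\begin{thm}
Proposition \ref{prop:key} holds for every reduced curve $Z\subset X$
with $Z^2<0$. Theorem \ref{thm:cover} holds for every branched cover of
degree $d$ with $1\le d-1<\sqrt g$.
\end{thm}

\begin{proof}
The ampleness claim in the proposition did not use smoothness. Each
component $E$ of $Z$ has $Z.E\ge E^2\ge-\frac12K.E$, so again $a\ge2$.
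For $x$ in the stated range we thus have $x>1$, and $L-Z$ and
$L-\frac12Z$ are ample.

Let $F(D)=18L.D-3K.D-4D^2$ be the numerator in \eqref{eq:half}. By Lemma
\ref{lem:hurwitz} every component satisfies $F(E)\le(18L-K).E$, and this
is at most zero for a component attaining the minimum $a$. So we can
choose $D$ maximal among the divisors $0<D\le Z$ with $F(D)\le0$.

We claim that $L-\frac12D$ has positive degree on each component $E$ of
$Z$. If $E\subset D$ then $(L-\frac12D).E\ge(L-\frac12Z).E>0$. Otherwise
$0<F(D+E)=F(D)+F(E)-8D.E$ by maximality, so
\[
8D.E<18L.E-K.E.
\]
In this case we also have
\[
2D.E\le 2Z.E-2E^2<2L.E+K.E.
\]
Adding the two gives $D.E<2L.E$, as claimed.

By Lemma \ref{lem:ample}, $L-\frac12D$ is ample. In particular
$6L.D-D^2=4L.D+(2L-D).D$ is positive, and \eqref{eq:half} gives
$\mu_{1/2}(\O_D,L)\le-1<\mu(X,L)$.

Finally, for any cover $\pi$ the divisor $C\times_\pi C$ is smooth away
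from the finitely many pairs of ramification points. So $Z$ is reduced,
and the rest of the proof of Theorem \ref{thm:cover} is unchanged.
\end{proof}

\end{document}
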